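\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{ter}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{proof}{\medskip\noindent{\it Proof. }}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\pa}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Donkin-Koppinen filtrations for quasireductive supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an algebraic supergroup with connected reductive even part over an algebraically closed field $K$ of characteristic different from $2$, and fix a pair of opposite Borel subsupergroups. We determine exactly when $K[G]$ has a Donkin-Koppinen filtration, that is, a $G\times G$-filtration with factors $V(\lambda)^*\otimes H^0_-(\lambda)$. Its existence is equivalent to the highest weight property of the category of $G$-supermodules, to Kempf vanishing for both Borel subsupergroups, and to an explicit condition on the odd roots. In particular, the filtration exists for $SOSp(m|2n)$ and some Borel subsupergroup if and only if $m\leq 2$. This settles, in every characteristic other than $2$, a question of La Scala and Zubkov. If zero is not an odd root, the factors far from the walls always have the expected form. Finally, we describe the adjoint invariants.
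\end{abstract}

\section*{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $K$. By a theorem of Donkin and Koppinen, the $G\times G$-module $K[G]$ is filtered by the modules $V(\lambda)^*\otimes H^0(\lambda)$, one for each dominant weight (see \cite{kop} and \cite[II.4.20]{jan}). La Scala and Zubkov \cite[Theorem 5.1]{sz} proved an analogue for $GL(m|n)$ with its standard Borel subsupergroups. They expected it to extend to other classical supergroups, above all to the orthosymplectic ones, and noted that even the highest weight property was unknown there \cite[Remark 5.2]{sz}.

The filtration for $GL(m|n)$ was later made explicit in \cite{mz,m}. Shibata \cite{sh} proved Kempf vanishing for quasireductive supergroups with a distinguished parabolic subsupergroup, and for these the filtration then follows by standard arguments. In characteristic zero, failure of the highest weight property for orthosymplectic supergroups can be read off from their projective supermodules (see \cite{ger,gs,es}).

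In this article we solve the problem for all quasireductive supergroups, all Borel subsupergroups and all characteristics other than $2$. Write $G_0$ for the even part of $G$ and $\fr g_1$ for the odd part of its Lie superalgebra. Call an irreducible $G_0$-module {\it mixed} if its weights are neither all positive nor all negative. We prove in Theorem \ref{main} that the filtration exists if and only if the mixed composition factors $M_1,\ldots,M_r$ of $\fr g_1$, listed with multiplicities, satisfy the following conditions.
\begin{itemize}
\item[(A1)] Each $M_i$ is the natural module, or its dual, of a factor $SL_n$ or $Sp_{2n}$ of the derived group $G_0'$.
\item[(A2)] If $i\neq j$, then $M_i\not\simeq M_j^*$ over $G'_0$.
\item[(A3)] If $i\neq j$ and $M_i\simeq M_j$ over $G'_0$, then $M_i$ and $M_j$ have different numbers of positive weights.
\end{itemize}
The situation of \cite{sz} and \cite{sh} is the case $r=0$. The criterion holds for $SOSp(1|2n)$, where $r=1$. It fails for every Borel subsupergroup of $SOSp(m|2n)$ with $m\geq3$, so the expectation of \cite{sz} is false in general. All our orders come from Borel subsupergroups. We do not decide whether a category failing the criterion can be a highest weight category for an unrelated order.

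Section 2 adapts the homological arguments of \cite[II.4]{jan} and \cite{sz}. Section 3 proves that the criterion is sufficient, and Sections 4 and 5 prove that it is necessary. The latter part uses Serre duality and the collapsing maps of Kempf \cite{kempf}. In the last section we also show what survives when the criterion fails: the factors far from the walls, and the application to adjoint invariants.

\section{Preliminary definitions and notations}

The field $K$ is algebraically closed of characteristic $p\neq2$, possibly $p=0$. The algebraic supergroup $G$ is {\it quasireductive}, that is, $G_0$ is connected reductive. Let $\fr g=\fr g_0\oplus\fr g_1$ be its Lie superalgebra, $T$ a maximal torus of $G_0$, $X=X(T)$, and $W$ the Weyl group. We disregard parity shifts, and $\Hom$ and $\Ext$ include odd elements.

Fix an injective homomorphism $\gamma:X\to{\bf R}$. It defines a total order $\leq$ on $X$. For a $T$-module $M$, let $M^+$ and $M^-$ be the sums of its positive and of its negative weight spaces. Let $\Phi_i^{\pm}$ be the multiset of weights of $\fr g_i^{\pm}$, and let $\Sigma S$ denote the sum of a multiset $S$. The symbols $\Delta$, $X^+$, $\rho_0$ and $w\cdot\mu$ denote the simple roots, dominant weights, half sum of positive roots and dot action of $G_0$.

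The {\it dominance order} is defined by $\mu\preceq\lambda$ if $\lambda-\mu$ is a sum of elements of $\Phi_0^+\cup\Phi_1^+\cup(-\Phi_1^-)$. It is refined by $\leq$. The sets $\{\mu\mid\nu\leq\mu\preceq\lambda\}$ and $\{\mu\mid\lambda\preceq\mu\leq\nu\}$ are finite.

Put $\fr h=\fr g^T$. The subalgebras $\fr h$ and $\fr h+\fr g^{\pm}$ correspond to a Cartan subsupergroup $C$ and Borel subsupergroups $B^{\pm}$. We write $B=B^-$, $\fr b$ for its Lie superalgebra, and $B_0$ for its even part. For $J\subseteq\Delta$, let $P_J\supseteq B_0$ and $L_J$ be the standard parabolic and Levi subgroups of $G_0$. The words ``by symmetry'' refer to replacing $\gamma$ by $-\gamma$.

For $\lambda\in X$ there is a unique simple $C$-supermodule $\fr u(\lambda)$ of weight $\lambda$. If $\fr h_1=0$, it is the one-dimensional module $K_\lambda$. Set
$$H^i_{\pm}(\lambda)=R^i\ind_{B^{\pm}}^G\fr u(\lambda),\quad V(\lambda)=H^0_+(-\lambda)^*,\quad\Lambda=\{\lambda\mid H^0_-(\lambda)\neq0\},$$
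and $H^i_{ev}(N)=R^i\ind_{B_0}^{G_0}N$. We use the following known facts.

\medskip
(F1) We have $\Lambda\subseteq X^+$. The simple supermodules are the $L(\lambda)$ for $\lambda\in\Lambda$, where $L(\lambda)$ is the socle of $H^0_-(\lambda)$ and the top of $V(\lambda)$. The latter two supermodules are finite-dimensional, their weights are $\preceq\lambda$, and their $\lambda$-weight spaces are $\fr u(\lambda)$. A weight $\lambda$ lies in $\Lambda$ if and only if $\fr u(\lambda)$ is a $B^+$-subsupermodule of some $G$-supermodule. See \cite{ser,sh}. The proofs rest on the triangular decomposition of $Dist(G)$ and need no integral form.

(F2) There is a spectral sequence
$$E_2^{a,b}=\Ext^a_G(M,H^b_-(\lambda))\Rightarrow\Ext^{a+b}_B(M,\fr u(\lambda)).$$
If $\Ext^i_B(M,\fr u(\lambda))\neq0$, then $M$ has a weight $\succeq\lambda$. If also $\fr h_1=0$ and $i>0$, then $M$ has a weight $\succ\lambda$. This is seen from the weights of the minimal injective resolution of $\fr u(\lambda)$, as in \cite[II.4]{jan}.

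(F3) The quotient $G/B$ is a smooth proper superscheme with underlying scheme $G_0/B_0$, and $H^i_-(\lambda)$ is the cohomology of the sheaf associated with $\fr u(\lambda)$. This sheaf has a $G_0$-equivariant filtration whose factors are the bundles on $G_0/B_0$ associated with $\ext^j(\fr g_1/\fr b_1)^*\otimes\fr u(\lambda)$; see \cite[Section 2]{br} and \cite{mt}. The weights of these modules are the $\lambda-\Sigma S$ with $S\subseteq\Phi_1^+$.

(F4) The dualizing sheaf of a smooth proper superscheme is its Berezinian \cite[Section 3]{bhp}. Hence, if $\fr h_1=0$ and $t=\dim G_0/B_0$, then
$$\dim H^i_-(\lambda)=\dim H^{t-i}_-(-\lambda-2\rho_0+\Sigma\Phi_1^+).$$

(F5) If $\mu\in X^+$, then $H^i_{ev}(\mu)=0$ for $i>0$. If $\pa\mu\alpha=-1$ with $\alpha\in\Delta$, and $N$ is a $P_{\{\alpha\}}$-module, then all $H^i_{ev}(N\otimes\mu)$ vanish. If $w(\mu+\rho_0)$ is dominant, then all weights of all $H^i_{ev}(\mu)$ are $\leq w\cdot\mu$. See \cite[II.4.5, II.5.4, II.6.13]{jan}.

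\medskip
For an ideal $\Gamma$ of $(\Lambda,\preceq)$, let $O_\Gamma(M)$ be the largest subsupermodule of $M$ that {\it belongs to} $\Gamma$, meaning that its composition factors are $L(\mu)$ with $\mu\in\Gamma$. For the right regular action, $O_\Gamma(K[G])$ is the sum of the coefficient spaces of the supermodules belonging to $\Gamma$. Thus it is a $G\times G$-subsupermodule. We compare five properties of the pair $(G,\gamma)$.

\begin{itemize}
\item[(DK)] For every ideal $\Gamma$ and every maximal element $\lambda$ of $\Gamma$,
$$O_\Gamma(K[G])/O_{\Gamma\setminus\{\lambda\}}(K[G])\simeq V(\lambda)^*\otimes_{D_\lambda}H^0_-(\lambda).$$
Here $D_\lambda={\rm End}_C\,\fr u(\lambda)$, which is $K$ when $\fr h_1=0$.
\item[(HW)] The $G$-supermodules form a highest weight category \cite{cps} for $(\Lambda,\preceq)$. That is, each injective envelope $I(\lambda)$ has an exhaustive increasing filtration which starts with $H^0_-(\lambda)$ and whose other factors are $H^0_-(\mu)$ with $\mu\succ\lambda$.
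\item[(E)] $\Ext^i_G(V(\mu),H^0_-(\lambda))=0$ for all $\lambda,\mu\in\Lambda$ and $i>0$.
\item[(KV)] $\fr h_1=0$, and $H^i_-(\lambda)=H^i_+(-\lambda)=0$ for all $\lambda\in X^+$ and $i>0$.
\item[(A)] Conditions (A1), (A2) and (A3) hold.
\end{itemize}
In (A1), Frobenius twists are not allowed, and the other factors of $G'_0$ act trivially. We call the modules described there {\it natural}. Properties (KV) and (A) are symmetric. So is (E), because the group in it equals $H^i(G,H^0_+(-\mu)\otimes H^0_-(\lambda))$.

\section{Some results about filtrations}

\begin{lm}\label{emb}
Assume $\fr h_1=0$, and let $\lambda$ be maximal in an ideal $\Gamma$. There is a morphism of $G\times G$-supermodules
$$\psi:O_\Gamma(K[G])\to V(\lambda)^*\otimes H^0_-(\lambda)$$
with kernel $O_{\Gamma\setminus\{\lambda\}}(K[G])$. If it is surjective for the ideal generated by $\lambda$, then it is surjective for $\Gamma$.
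\end{lm}
\begin{proof}
Let $\phi(f)$ be the coefficient of $e^\lambda$ in $f|_T$. This functional is supported on the weight $(-\lambda,\lambda)$. All weights of $O_\Gamma(K[G])$ have the form $(-\mu,\mu')$ with $\mu,\mu'\not\succ\lambda$. Hence $\phi$ is a $B^+\times B^-$-morphism to $K_{(-\lambda,\lambda)}$. Frobenius reciprocity gives $\psi$, compatibly with inclusions of ideals.

The kernel $N$ of $\psi$ is the largest $G\times G$-subsupermodule in $\ker\phi$. It contains $O_{\Gamma\setminus\{\lambda\}}(K[G])$, in which the right weight $\lambda$ does not occur. Conversely, the right weight space $N_\lambda$ is stable under the left regular action, and $f(1)=\phi(f)=0$ on it. So $N_\lambda=0$, and $N$ belongs to $\Gamma\setminus\{\lambda\}$.
\end{proof}

\begin{rem}
Let $\fr h_1=0$. A finitely generated ideal $\Gamma$ can be listed as $\lambda_0>\lambda_1>\ldots$. Under (DK), the terms $V_k=O_{\{\lambda_k,\lambda_{k+1},\ldots\}}(K[G])$ form a decreasing filtration with zero intersection and factors $V(\lambda_k)^*\otimes H^0_-(\lambda_k)$, as in \cite[Theorem 5.1]{sz}. Conversely, suppose that the ideal $\Gamma$ generated by $\lambda$ has a filtration with such factors, with $\lambda_k\not\preceq\lambda_l$ for $k<l$. Then $\lambda_0=\lambda$ and $V_1=O_{\Gamma\setminus\{\lambda\}}(K[G])$. By Lemma \ref{emb}, the statement of that theorem is therefore equivalent to (DK).
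\end{rem}

\begin{lm}\label{formal}
(DK) implies (HW), and (HW) implies (E). Also, (KV) implies (E).
\end{lm}
\begin{proof}
Assume (DK). List the elements $\mu\succeq\lambda$ of $\Lambda$ as $\lambda=\mu_1<\mu_2<\ldots$, and put $\Gamma_k=\{\mu\not\succeq\lambda\}\cup\{\mu_1,\ldots,\mu_k\}$. The supermodules $O_{\Gamma_k}(I(\lambda))$ exhaust $I(\lambda)$, and $O_{\Gamma_0}(I(\lambda))=0$. Since $I(\lambda)$ is a summand of $K[G]$, the $k$-th factor is a summand of a finite direct sum of copies of $H^0_-(\mu_k)$. Hence it is itself such a sum. For $k=1$ its socle is simple. This gives (HW).

Assume (HW). If $\mu\neq\lambda$, then $\Hom_G(V(\mu),H^0_-(\lambda))$ and $\Ext^1_G(V(\mu),H^0_-(\lambda))$ vanish by (F2) and its symmetric version. If $\mu=\lambda$, this $\Ext^1$ is a quotient of $\Hom_G(V(\lambda),I(\lambda)/H^0_-(\lambda))=0$. For $i\geq1$ we have
$$\Ext^{i+1}_G(V(\mu),H^0_-(\lambda))\simeq\Ext^i_G(V(\mu),I(\lambda)/H^0_-(\lambda)).$$
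The right side commutes with direct limits in the second argument, so (E) follows by induction.

Under (KV), the group in (E) equals $\Ext^i_B(V(\mu),K_\lambda)$. If it is nonzero, then $\mu\succ\lambda$ by (F2), and $\lambda\succ\mu$ by symmetry. This is impossible.
\end{proof}

\begin{pr}\label{etodk}
If $\fr h_1=0$, then (E) implies (DK).
\end{pr}
\begin{proof}
Call $N$ acyclic if $\Ext^i_G(V(\mu),N)=0$ for all $\mu$ and all $i>0$. Let $I$ be injective, let $\lambda$ be maximal in $\Gamma$, and put $\Gamma'=\Gamma\setminus\{\lambda\}$. We claim that if $O_{\Gamma'}(I)$ is acyclic, then
\begin{equation}\label{layer}
O_\Gamma(I)/O_{\Gamma'}(I)\simeq\Hom_G(V(\lambda),I)\otimes H^0_-(\lambda).
\end{equation}

The quotient $Q=I/O_{\Gamma'}(I)$ is acyclic, and $O_{\Gamma'}(Q)=0$. For $\mu\in\Gamma'$ we have $\Hom_G({\rm rad}\,V(\mu),Q)=0$, and hence $\Ext^1_G(L(\mu),Q)=0$. Therefore
$$Z:=\Hom_G(H^0_-(\lambda),Q)\simeq\Hom_G(L(\lambda),Q)\simeq\Hom_G(V(\lambda),Q)\simeq\Hom_G(V(\lambda),I).$$
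So the evaluation map $Z\otimes H^0_-(\lambda)\to O_\Gamma(Q)$ is bijective on socles. Its source is injective among supermodules $M$ belonging to $\Gamma$, since for those $\Hom_G(M,Z\otimes H^0_-(\lambda))=\Hom_K(M_\lambda,Z)$. The map is thus an isomorphism, which proves (\ref{layer}). By (E), $O_\Gamma(I)$ is then acyclic too.

Now let $I=I(\nu)$, and let $\Gamma$ be an ideal contained in a principal ideal. Only finitely many $\mu\in\Gamma$ satisfy $\mu\geq\nu$, and $O_\Gamma(I)=0$ if there are none. Removing the largest of them, we see by induction that $O_\Gamma(I)$ is acyclic. By taking direct sums, (\ref{layer}) applies to $I=K[G]$ and the ideal generated by $\lambda$. As $\Hom_G(V(\lambda),K[G])\simeq V(\lambda)^*$, the map $\psi$ of Lemma \ref{emb} is surjective by dimension.
\end{proof}

\begin{lm}\label{obst}
Assume $\fr h_1=0$ and (E). Let $\lambda\in X$, and let $i$ be the least positive integer with $H^i_-(\lambda)\neq0$. Then $H^i_-(\lambda)$ has a weight $>\lambda$.
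\end{lm}
\begin{proof}
Choose $L(\mu)\subseteq H^i_-(\lambda)$ and take $M=V(\mu)$ in (F2). Then $E_2^{0,i}\neq0$. We have $E_2^{a,b}=0$ for $0<b<i$, and $E_2^{a,0}=0$ for $a>0$ by (E). Hence $\Ext^i_B(V(\mu),K_\lambda)\neq0$, and $\mu\succ\lambda$.
\end{proof}

\section{Kempf vanishing}

\begin{pr}\label{suff}
(A) implies (KV).
\end{pr}
\begin{proof}
A composition factor of $\fr g_1$ with a zero weight is mixed and is not natural. So $\fr h_1=0$.

Call a $B_0$-module $N$ a Kempf module if $H^i_{ev}(N\otimes\lambda)=0$ for all $i>0$ and $\lambda\in X^+$. Such modules include $K$, and are closed under extensions and under tensoring with $G_0$-modules. By (F3) and symmetry, it suffices to show that $\ext(\fr g_1/\fr b_1)^*$ is a Kempf module. Filter $\fr g_1$ by a composition series. A factor with only negative weights contributes nothing, and one with only positive weights contributes a $G_0$-module. It remains to treat $\bigotimes_i\ext(M_i/M_i^-)^*$.

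We build this product one factor at a time, using the following rule.
\begin{quote}
Let $N$ be a Kempf module and $N'$ a $B_0$-module. Suppose that for every weight $\mu$ of $N'$ and every $\alpha\in\Delta$, either $\pa\mu\alpha\geq0$, or $\pa\mu\alpha=-1$ and $N$ extends to $P_{\{\alpha\}}$. Then $N\otimes N'$ is a Kempf module.
\end{quote}
Indeed, filter $N'$ by its weights. Either $\lambda+\mu$ is dominant, or $N\otimes(\lambda+\mu)$ has no cohomology by (F5).

Modules attached to one simple factor of $G'_0$ extend to $P_{\{\alpha\}}$ for the simple roots $\alpha$ of the other factors, and their weights are orthogonal to those coroots. So the simple factors can be treated in turn.

Consider a factor $SL_n$. By (A2), the modules $M_i$ attached to it are isomorphic over $G'_0$. Let their weights over $G_0'$ be $\epsilon_1,\ldots,\epsilon_n$, with $\alpha_j=\epsilon_j-\epsilon_{j+1}$ simple. If $k=\dim M_i^+$, then $S_k=(M_i/M_i^-)^*$ is the subspace of $M_i^*$ with weights $-\epsilon_1,\ldots,-\epsilon_k$. It is stable under $P_{\{\alpha\}}$ for $\alpha\neq\alpha_k$. The weights of $\ext S_k$ have pairing $\geq-1$ with $\alpha_1^\vee,\ldots,\alpha_k^\vee$, and pairing zero with the other simple coroots. The numbers $k$ are distinct by (A3). So the rule applies when the $\ext S_k$ are adjoined in order of decreasing $k$.

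A factor $Sp_{2n}$ carries at most one $M_i$, by (A2). If $k=\dim M_i^+\leq n$, the same computation applies to $S_k=(M_i/M_i^-)^*$. If $k>n$, then $S_k$ contains the Lagrangian subspace $S_n$, and it suffices to treat $\ext S_n\otimes\ext(S_k/S_n)$. Adjoin $\ext S_n$ first. It is stable under $P_{\{\alpha_j\}}$ for $j<n$. The weights of $\ext(S_k/S_n)$ are sums of distinct $\epsilon_j$. They have pairing $\geq-1$ with $\alpha_j^\vee$ for $j<n$, and pairing $\geq0$ with $\alpha_n^\vee$. So the rule applies again.
\end{proof}

\section{Highest weights on the walls}

\begin{pr}\label{wall}
Assume (E). Then $\fr h_1=0$. Moreover, for each $\alpha\in\Delta$ there is $\nu\in\Lambda$ with $\pa\nu\alpha=0$ and $\pa\nu\eta>0$ for all $\eta\in\Delta\setminus\{\alpha\}$.
\end{pr}
\begin{proof}
{\it The case $p>0$.} Pulling back modules along the Frobenius morphism $G\to G_0^{(1)}$ shows that $pX^+\subseteq\Lambda$ and that $\fr u(\lambda)=K_\lambda$ for $\lambda\in pX$. This gives $\nu$.

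Choose $\lambda\in pX^+$ such that $\lambda-\Sigma S$ is dominant for all $S\subseteq\Phi_1^+$. By (F2), (F3) and (F5),
$$\Ext^1_B(V(\lambda),K_\lambda)=\Ext^1_G(V(\lambda),H^0_-(\lambda))=0.$$
If $\fr h_1\neq0$, then $C/T$ is a nontrivial odd vector group. So the $C$-supermodule $K_\lambda$ has a nonsplit extension $F$ by its parity shift. The pull-back of $F$ along the $B$-morphism $V(\lambda)\to K_\lambda$ has $\lambda$-weight space $F$, and so does not split. This contradiction shows that $\fr h_1=0$.

\medskip
{\it The case $p=0$.} Write $\fr g_1=\fr v_-\oplus\fr v\oplus\fr v_+$. Here $\fr v$ is the sum of the mixed irreducible submodules, and $\fr v_{\pm}$ has only positive, respectively negative, weights. Let $Q^{\pm}$ and $R$ be the subsupergroups with even part $G_0$ and Lie superalgebras $\fr q^{\pm}=\fr g_0+\fr v+\fr v_{\pm}$ and $\fr r=\fr g_0+\fr v$. The $G_0$-module $\fr q_1^-$ is generated by $\fr b_1$.

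Let $\theta$ be a character of $G_0$ which vanishes on $[\fr q^-_1,\fr q_1^-]$, so that it extends to $Q^-$. Any $B$-morphism from a $Q^-$-supermodule $M$ to $K_\theta$ is a $G_0$-morphism. It kills $\fr b_1M$, and hence $\fr q^-_1M$. Thus $H^0_-(\theta)=\ind_{Q^-}^GK_\theta$. By symmetry $V(0)=U(\fr g)\otimes_{U(\fr q^+)}K$, whose restriction to $Q^-$ is $U(\fr q^-)\otimes_{U(\fr r)}K$. The functors involved are exact, so
$$\Ext^i_G(V(0),H^0_-(\theta))=H^i(R,K_\theta)=\Hom_{G_0}(S^i\fr v,K_\theta).$$
The last equality holds because the differential of the relative complex of $(\fr r,\fr g_0)$ with coefficients in $K_\theta$ is zero; compare \cite[Section 2.5]{bkn}.

Taking $\theta=0$, we get $K[\fr v]^{G_0}=K$ from (E). A $T$-fixed vector has a closed $G_0$-orbit, so $\fr h_1=\fr v^T=0$.

For an arbitrary character $\theta$ of $G_0$, the form $d\theta([x,y])$ on $\fr q_1^-$ is symmetric and invariant. It vanishes on $\fr v\times\fr v$, since $\fr v$ has no quadratic invariant. Its radical contains $\fr v_-$, since $\fr q^-_1$ has no summand with only positive weights. So every $\theta$ extends to $Q^-$, and (E) gives
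\begin{equation}\label{noinv}
K[\fr v]^{G'_0}=K.
\end{equation}

Fix a simple ideal $\fr s$ of $\fr g_0$, and an ideal $\fr a$ of $\fr g$ maximal among those not containing $\fr s$. We claim that either $\fr v\subseteq\fr a$ or $\fr g/\fr a\simeq\fr{osp}(1|2n)$.

The quotient $\fr g/\fr a$ has a unique minimal ideal $\fr m$. It contains $\fr s$, and $\fr m\subseteq\fr g/\fr a\subseteq{\rm Der}\,\fr m$. By \cite{kac,ch}, $\fr m$ is the tensor product of a simple Lie superalgebra and a Grassmann algebra. Since $\fr m_0$ acts completely reducibly on $\fr m$, a nilpotent ideal of $\fr m$ has zero even part. Hence $\fr m$ is $\fr s$, or $\fr s\otimes\ext(K)$, or a classical simple Lie superalgebra. We use the list of these and of their derivations from \cite{kac}. The image $\bar{\fr v}$ of $\fr v$ in $\fr g/\fr a$ is the sum of the mixed summands of $(\fr g/\fr a)_1$, and it satisfies (\ref{noinv}).

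If $\fr m$ is $\fr s$, $\fr s\otimes\ext(K)$ or $\fr{psq}(n)$, then $(\fr g/\fr a)_1$ embeds in $\fr s\oplus K$ over $G'_0$. Both summands have quadratic invariants, so $\bar{\fr v}=0$. In the other cases all odd derivations are inner, so $(\fr g/\fr a)_1=\fr m_1$.

If $\fr m$ is periplectic, then $\fr m_1=S^2E\oplus\ext^2E^*$. The first summand has the determinant as an invariant, so it is not mixed. The weights of the second are negatives of weights of the first, so it is not mixed either. Again $\bar{\fr v}=0$.

If $\fr m$ is basic, then the $G_0$-module $\fr m_1$ is irreducible or is a sum of two mutually dual irreducible modules. So $\bar{\fr v}$ is $0$ or $\fr m_1$. In the latter case, (\ref{noinv}) forces ${\rm ad}[x,x]$ to be nilpotent for all $x\in\fr m_1$. If $\beta$ is an isotropic root, this fails for $x=e_\beta+e_{-\beta}$ with suitable root vectors. So there are no isotropic roots, and $\fr g/\fr a=\fr m=\fr{osp}(1|2n)$. The claim is proved.

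Let $\omega$ be a dominant weight in the root lattice of $\fr s$. We show that $\omega\in\Lambda$. If $\fr g/\fr a=\fr{osp}(1|2n)$, inflate its finite-dimensional simple supermodule of highest weight $\omega$. The weights lie in $X$, so we get a $G$-supermodule.

If $\fr v\subseteq\fr a$, then $[\fr v,\fr g_1]\subseteq\fr a_0$ acts trivially on the simple $G_0$-module $N$ of highest weight $\omega$. Also $[\fr v_+,\fr v_+]=0$, as it is an ideal of $\fr g_0$ with only positive weights. So $N$ is a $Q^+$-supermodule on which $\fr q_1^+$ acts by zero. Then $U(\fr g)\otimes_{U(\fr q^+)}N$ has a $B^+$-eigenvector of weight $\omega$.

Tensoring eigenvectors shows that $\Lambda$ is closed under addition. A sum of suitable multiples of fundamental weights now gives $\nu$.
\end{proof}

\section{The odd roots}

Throughout this section we assume (E), so that $\fr h_1=0$. For $\alpha\in\Delta$, put
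$$A_\alpha=\{\beta\in\Phi_1^+\mid s_\alpha\beta<0\},\qquad d_\alpha=\pa{\Sigma\Phi_1^+}\alpha.$$
The complement of $A_\alpha$ in $\Phi_1^+$ is $s_\alpha$-stable. Hence $d_\alpha=\sum_{\beta\in A_\alpha}\pa\beta\alpha$, and all terms of this sum are positive.

\begin{lm}\label{fano}
We have $d_\alpha\leq1$. Thus $A_\alpha$ is empty, or it consists of one weight $\beta$ with $\pa\beta\alpha=1$.
\end{lm}
\begin{proof}
Suppose that $d=d_\alpha\geq2$. Put $\sigma=-\Sigma s_\alpha A_\alpha$ and $\sigma'=\Sigma A_\alpha$, so that $\sigma+\sigma'=d\alpha$. Reversing $\gamma$ preserves $d$ and $\gamma(\alpha)$, and interchanges $\gamma(\sigma)$ and $\gamma(\sigma')$. We may therefore assume that $2\sigma\leq d\alpha$, and hence $\sigma\leq(d-1)\alpha$.

Take $\nu$ from Proposition \ref{wall}. Its line bundle is ample on $Y=G_0/P_{\{\alpha\}}$, which has dimension $t-1$. The restriction $H^0_-(\nu)\to H^0_{ev}(\nu)$ has a nonzero $G_0$-stable image, and this image has no base points. Choose $t$ of its elements without a common zero on $Y$, and lift them to even sections on $G/B$. They define a morphism $G/B\to{\bf P}^{t-1}$ that pulls ${\cal O}(1)$ back to the line bundle of $\nu$. On $G_0/B_0$ this morphism factors through a finite flat surjection $g:Y\to{\bf P}^{t-1}$. Consider the composition
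$$H^{t-1}({\bf P}^{t-1},{\cal O}(-n))\to H^{t-1}_-(-n\nu)\to H^{t-1}_{ev}(-n\nu)=H^{t-1}(Y,g^*{\cal O}(-n)).$$
The sheaf $g_*{\cal O}_Y/{\cal O}$ is locally free, so its twist by ${\cal O}(-n)$ has no $H^{t-2}$ for large $n$. The composition is then injective, and its source is nonzero. By (F4) we obtain
$$H^1_-(\lambda)\neq0\quad\mbox{for }\lambda=n\nu-2\rho_0+\Sigma\Phi_1^+,\ n\gg0.$$

Note that $\pa\lambda\alpha=d-2$. Let $\mu=\lambda-\Sigma S$ with $S\subseteq\Phi_1^+$. For large $n$, one of $\mu+\rho_0$ and $s_\alpha(\mu+\rho_0)$ is dominant. We have $\mu\leq\lambda$ and
$$s_\alpha\cdot\mu=\lambda-(d-1)\alpha-\Sigma s_\alpha S\leq\lambda-(d-1)\alpha+\sigma\leq\lambda.$$
By (F3) and (F5), all weights of $H^1_-(\lambda)$ are $\leq\lambda$. This contradicts Lemma \ref{obst}.
\end{proof}

\begin{pr}\label{kv}
Property (KV) holds, and $\Lambda=X^+$.
\end{pr}
\begin{proof}
For $w\in W$, put
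$$f(w)=\gamma(w\rho_0)+\sum_{\beta\in\Phi_1^+}\max(0,-\gamma(w\beta)).$$
If $\lambda\in X^+$ and $S\subseteq\Phi_1^+$, then $\gamma(w\cdot(\lambda-\Sigma S))\leq\gamma(\lambda)+f(w)-f(1)$.

Let $\alpha\in\Delta$ and $w\alpha>0$. When $w$ is replaced by $ws_\alpha$, the first term of $f$ drops by $\gamma(w\alpha)$. By Lemma \ref{fano}, the sum is either unchanged, or one $\beta$ in it is replaced by $\beta-\alpha$. So the sum grows by at most $\gamma(w\alpha)$. For $w=1$ it grows by strictly less, since $\gamma(\beta)>0$. Hence $f(w)<f(1)$ for all $w\neq1$. It follows that
$$w\cdot(\lambda-\Sigma S)<\lambda\quad\mbox{unless }w=1\mbox{ and }S=\emptyset.$$
By (F3) and (F5), all weights of all $H^i_-(\lambda)$ are $\leq\lambda$. Lemma \ref{obst} gives $H^i_-(\lambda)=0$ for $i>0$, and the statement for $B^+$ follows by symmetry. By Weyl's formula, $e^\lambda$ has coefficient $1$ in the Euler characteristic. So $H^0_-(\lambda)\neq0$.
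\end{proof}

\begin{lm}\label{coll}
Let $J\subseteq\Delta$, and let $M$ be a direct sum of some of the mixed composition factors of the $L_J$-module $\fr g_1$, each taken at most as often as it occurs. Then $M=L_J\cdot M^+=L_J\cdot M^-$ as sets. Consequently:
\begin{enumerate}
\item $\dim M^+$ and $\dim M^-$ are at most the number of positive roots of $L_J$;
\item $M$ has no nonconstant polynomial invariants under the derived group $L'_J$.
\end{enumerate}
\end{lm}
\begin{proof}
Put $P=P_J$ and $m=\dim G_0/P$. Let $\fr q$ be the $P$-submodule of $\fr g_1$ generated by $\fr b_1$, and put $a=\dim\fr g_1/\fr q$. Let $\cal Q$ be the bundle on $P/B_0$ associated with $\fr q/\fr b_1$. We first show that the integer
$$e=\sum_j\chi(P/B_0,\ext^j{\cal Q}^*)$$
is equal to $1$.

Choose $\nu\in X^+$ orthogonal to exactly those simple coroots that come from $J$. Its line bundle is ample on $G_0/P$, and $h(n)=\dim H^0_{ev}(n\nu)$ grows like $n^m$. By Proposition \ref{kv}, $\dim H^0_-(n\nu)$ is an Euler characteristic. Computing it by (F3) and pushing forward to $G_0/P$, we get
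$$\dim H^0_-(n\nu)=(2^ae+o(1))h(n).$$

The module $\ind_{B_0}^P\ext(\fr g_1/\fr b_1)^*$ is the largest $P$-submodule of $\ext\fr g_1^*$ contained in $\ext(\fr g_1/\fr b_1)^*$. This is $\ext(\fr g_1/\fr q)^*$. So (F3) also gives
$$\dim H^0_-(n\nu)\leq\dim\ind_P^{G_0}\bigl(\ext(\fr g_1/\fr q)^*\otimes n\nu\bigr)=(2^a+o(1))h(n).$$
Hence $e\leq1$.

On the other hand, $\nu\in\Lambda$. So the image $Z$ of $H^0_-(\nu)$ in $H^0_{ev}(\nu)$ has no base points, and it defines a finite morphism on $G_0/P$. The span of the products of $n$ elements of $Z$ therefore has dimension at least $cn^m$, for some $c>0$. These products come from $H^0_-(n\nu)$. Hence $e>0$, and $e=1$.

Let ${\cal L}(\mu)$ be the line bundle of weight $\mu$ on $P/B_0=L_J/(B_0\cap L_J)$. In the Grothendieck ring of this variety,
$$\sum_j(-1)^j[\ext^j{\cal Q}^*]=\prod_\beta(1-[{\cal L}(-\beta)]),$$
where $\beta$ runs over the weights of $\fr q/\fr b_1$. The Euler characteristic of this class is congruent to $e$ modulo $2$, so the class is nonzero. All weights of $\fr g_1/\fr q$ are positive, so every mixed factor occurs in $\fr q$ with its full multiplicity. Thus the product over the weights of $M/M^-$ divides the product above, and is nonzero as well.

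A vector $v\in M$ defines a section of the bundle associated with $M/M^-$. If this section had no zero, its Koszul complex would be exact and the last product would vanish. Hence $v\in L_J\cdot M^-$. By symmetry, $v\in L_J\cdot M^+$.

The first consequence follows by comparing dimensions. If the second failed, there would be a nonzero homogeneous $L_J$-semi-invariant of positive degree. It would be nonzero on both $M^+$ and $M^-$, so its weight would be both negative and positive.
\end{proof}

In particular, no mixed factor has a nondegenerate $L'_J$-invariant quadratic form. Since $p\neq2$, this excludes the vector module of type $B_k$ for $k\geq2$, the spin module of type $B_3$, and all irreducible modules of type $G_2$ (see \cite[Lemma 79]{st}).

\begin{pr}\label{nec}
Property (A) holds.
\end{pr}
\begin{proof}
Let $M$ be a mixed composition factor of the $G_0$-module $\fr g_1$. Its highest weight is positive and its lowest weight is negative. So there are an extremal weight $\beta>0$ and a root $\alpha\in\Delta$ with $\beta'=s_\alpha\beta<0$. By Lemma \ref{fano}, $\beta'=\beta-\alpha$. For $J\ni\alpha$, the irreducible $L_J$-module $M_J$ with extremal weight $\beta$ is a mixed composition factor of $M$.

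We first prove that
\begin{equation}\label{bridge}
\pa\beta\eta\leq0\leq\pa{\beta'}\eta\quad\mbox{for all }\eta\in\Delta\setminus\{\alpha\}.
\end{equation}
Suppose that $\pa\beta\eta>0$. Put $J=\{\alpha,\eta\}$, and let $2m$ be the order of its Weyl group $W_J$. The weight $\beta$ is regular and dominant for $J$. The $2m-2$ weights $w\beta$ with $w\in W_J\setminus\{1,s_\eta\}$ are $\leq s_\alpha\beta$, and so are negative. Lemma \ref{coll}(1) forces $m=2$ and $s_\eta\beta>0$. Then $A_\alpha$ contains both $\beta$ and $s_\eta\beta$, contrary to Lemma \ref{fano}. The other inequality follows by symmetry. In particular, both pairings in (\ref{bridge}) vanish unless $\eta$ is adjacent to $\alpha$.

Let $J_1$ be the connected component of $\alpha$ in $\{\alpha\}\cup\{\eta\mid\pa\beta\eta=0\}$. The highest weight $\beta$ of $M_{J_1}$ is the fundamental weight of $\alpha$, and all its other weights are $\leq\beta-\alpha<0$. Thus $M_{J_1}^+$ is a line. By Lemma \ref{coll}, the orbit of this line is all of ${\bf P}(M_{J_1})$. Hence
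$$|W_{J_1}\beta|\leq\dim M_{J_1}=l+1,$$
where $l$ is the maximal length of a minimal coset representative for $W_{J_1}/W_{J_1\setminus\{\alpha\}}$. So there is exactly one representative of each length. Therefore $J_1$ is a path with $\alpha$ at one end.

The inequality fails for $F_4$, where $24>16$. It also fails for the last node of $B_k$ or $C_k$ with $k\geq3$, where $2^k>k(k+1)/2+1$. The first node of $B_k$ and the type $G_2$ were excluded above. Thus $\alpha$ is an end node of a diagram $J_1$ of type $A$, or the short end node of a diagram $J_1$ of type $C$. By symmetry, the same holds for the component $J_2$ of $\alpha$ in $\{\alpha\}\cup\{\eta\mid\pa{\beta'}\eta=0\}$. No neighbour of $\alpha$ lies in both $J_1$ and $J_2$.

Suppose first that every neighbour of $\alpha$ lies in $J_1\cup J_2$. Then the component of $\alpha$ in $\Delta$ is obtained by gluing $J_1$ and $J_2$ at $\alpha$. It cannot have two double bonds, so it has type $A$ or $C$. In terms of fundamental weights, $\beta=\omega_\alpha-\omega_\eta$ on $G'_0$, where $\eta$ is the neighbour of $\alpha$ in $J_2$. The second term is absent if $J_2=\{\alpha\}$. This is one of the weights $\pm\epsilon_j$, so $M$ is natural.

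Suppose next that some neighbour $\eta$ lies in neither diagram. Then both inequalities in (\ref{bridge}) are strict, so $\pa\alpha\eta\leq-2$. As $G_2$ is excluded, $\pa\alpha\eta=-2$ and $\pa\beta\eta=-1$. If $\alpha$ had another neighbour $\zeta$, then $J=\{\zeta,\alpha,\eta\}$ would have type $B_3$. By (\ref{bridge}), the pairings of $\beta$ with these coroots would be $(0,1,-1)$ or $(-1,1,-1)$. Then $M_J$ would be the spin module, which is excluded. So $\alpha$ is the long simple root of a component $C_k$, and $\beta=\omega_k-\omega_{k-1}=\epsilon_k$. Again $M$ is natural. This proves (A1).

If (A2) failed, the pairing would be a $G'_0$-invariant on $M_i\oplus M_j$, contrary to Lemma \ref{coll}(2). Finally, consecutive weights of a natural module are exchanged by a simple reflection. If (A3) failed, the lowest positive weights of $M_i$ and $M_j$ would give two elements of the same multiset $A_\alpha$, contrary to Lemma \ref{fano}.
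\end{proof}

\section{Donkin-Koppinen filtration and adjoint invariants}

\begin{ter}\label{main}
Let $G$ be a quasireductive supergroup over an algebraically closed field of characteristic different from $2$. For every choice of $\gamma$, the properties (DK), (HW), (E), (KV) and (A) are equivalent. When they hold, $\Lambda=X^+$.
\end{ter}
\begin{proof}
By Lemma \ref{formal}, (DK) implies (HW), and (HW) implies (E). By Propositions \ref{wall}, \ref{kv} and \ref{nec}, (E) implies (A) and $\Lambda=X^+$. By Proposition \ref{suff}, (A) implies (KV). Finally, (KV) implies (DK) by Lemma \ref{formal} and Proposition \ref{etodk}.
\end{proof}

Call $\gamma$ {\it distinguished} if $\fr g_1$ has no mixed composition factors. Below, $SOSp(m|2n)$ is the identity component of $OSp(m|2n)$, and $m,n\geq1$.

\begin{cor}
In every characteristic other than $2$, the Donkin-Koppinen filtration exists, and the highest weight property holds,
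\begin{enumerate}
\item for $SOSp(1|2n)$ and every $\gamma$;
\item for $GL(m|n)$, $SL(m|n)$ with $m\neq n$, $SOSp(2|2n)$ and the periplectic supergroup $P(n)$, exactly when $\gamma$ is distinguished.
\end{enumerate}
Both fail, for every $\gamma$, for $SOSp(m|2n)$ with $m\geq3$, for $Q(n)$, and for the supergroups of types $D(2,1;a)$, $G(3)$ and $F(4)$.
\end{cor}
\begin{proof}
For $SOSp(1|2n)$, the module $\fr g_1$ is natural. For the first three families in (2), $\fr g_1=M\oplus M^*$ with $M$ irreducible, and (A2) fails if $M$ is mixed. For $P(n)$, $\fr g_1=S^2E\oplus\ext^2E^*$. The first summand is not natural, and if it is not mixed, neither is the second. For $Q(n)$ we have $\fr h_1\neq0$. In the remaining cases $\fr g_1$ is irreducible and self-dual, and hence mixed. At least two simple factors of $G'_0$ act on it nontrivially, so (A1) fails.
\end{proof}

\begin{rem}
Arbitrarily many mixed factors can occur. Let $G_0=GL(E)\times({\bf G}_m)^r$ with $r<\dim E$. Let $\fr g_1$ be the sum of $r$ copies of $E$, the $i$-th copy of ${\bf G}_m$ scaling the $i$-th copy of $E$, and let $[\fr g_1,\fr g_1]=0$. One can choose $\gamma$ so that the $i$-th copy has exactly $i$ positive weights. Then (A) holds.
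\end{rem}

The next two theorems do not assume (A). They apply in particular to all $SOSp(m|2n)$.

\begin{ter}
Assume $\fr h_1=0$. Let $\lambda\in X$ be such that $\lambda+\Sigma S^--\Sigma S^+$ is dominant for all $S^{\pm}\subseteq\Phi_1^{\pm}$. Then $\lambda\in\Lambda$, and for every ideal $\Gamma$ in which $\lambda$ is maximal,
$$O_\Gamma(K[G])/O_{\Gamma\setminus\{\lambda\}}(K[G])\simeq V(\lambda)^*\otimes H^0_-(\lambda).$$
\end{ter}
\begin{proof}
Put $\nu=\lambda+\Sigma\Phi_1^-$. Let $N$ be the indecomposable tilting $G_0$-module of highest weight $\nu$ \cite[II.E]{jan}, and put $M=\ind_{G_0}^GN$. As a $T$-module, $M\simeq N\otimes\ext\fr g_1^*$. So its weights are $\preceq\lambda$, and $\dim M_\lambda=1$. Hence $\lambda\in\Lambda$ and $M$ belongs to $\Gamma$.

The functor $\ind_{G_0}^G$ is exact, so $M$ maps onto
$$\ind_{G_0}^GH^0_{ev}(\nu)=\ind_B^G(\ind_{B_0}^BK_\nu).$$
The $B$-supermodule $\ind_{B_0}^BK_\nu$ has weights $\lambda+\Sigma S^-$ and has $K_\lambda$ as a quotient. By (F3) and (F5), $H^1_-(\lambda+\Sigma S^-)=0$ for all $S^-$. So $M$ maps onto $H^0_-(\lambda)$.

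Next, $M^*=Dist(G)\otimes_{Dist(G_0)}N^*$. Its projection to the top factor $\ext^{top}\fr g_1\otimes N^*$ of the PBW filtration is a $G_0$-morphism. The kernel contains no nonzero $G$-subsupermodule, since any nonzero element can be raised to top degree by $\fr g_1$. By Frobenius reciprocity and dimension,
$$M^*\simeq\ind_{G_0}^G(\ext^{top}\fr g_1\otimes N^*).$$
The inducing module is tilting, with lowest weight $-\lambda+\Sigma\Phi_1^+$. By symmetry, $M^*$ maps onto $H^0_+(-\lambda)=V(\lambda)^*$.

We now have two morphisms $M^*\otimes M\to V(\lambda)^*\otimes H^0_-(\lambda)$. One is the tensor product of these surjections. The other is the matrix coefficient map followed by $\psi$. Under Frobenius reciprocity, both correspond to nonzero functionals on the one-dimensional weight space $(M^*\otimes M)_{(-\lambda,\lambda)}$. They are therefore proportional, and $\psi$ is surjective.
\end{proof}

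Finally, let $K[G]^G$ be the superalgebra of invariants of the adjoint action. The following statement extends the restriction theorem \cite[Theorem 5.2]{sz}, and uses the same method of leading terms.

\begin{ter}
Assume $\fr h_1=0$. The restriction $K[G]^G\to K[T]$ is injective. If $G_0$ is semisimple, then the supertraces of the $L(\lambda)$, $\lambda\in\Lambda$, form a basis of $K[G]^G$.
\end{ter}
\begin{proof}
Let $f\neq0$ be invariant. Let $\lambda$ be the largest weight such that $L(\lambda)$ is a composition factor of the supermodule generated by $f$ under the right regular action. Put $\Gamma=\{\mu\in\Lambda\mid\mu\leq\lambda\}$. By Lemma \ref{emb}, $\psi(f)$ is a nonzero element of
$$(V(\lambda)^*\otimes H^0_-(\lambda))^G=\Hom_G(V(\lambda),H^0_-(\lambda)).$$
This space is one-dimensional, and its nonzero elements do not vanish on $V(\lambda)_\lambda$. So $e^\lambda$ occurs in $f|_T$, which proves injectivity.

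The same argument applies to the supertrace of $L(\lambda)$. Subtracting a multiple of that supertrace from $f$, we obtain an invariant in $O_{\Gamma\setminus\{\lambda\}}(K[G])$. If $G_0$ is semisimple, then $\Gamma$ is finite, so induction shows that the supertraces span $K[G]^G$. They are linearly independent because their restrictions to $T$ have distinct leading terms.
\end{proof}

\end{document}
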